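\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\logic}[1]{\textup{\textsf{#1}}}
\newcommand{\GH}{\logic{GHyperLTL}\ensuremath{_{\mathsf{S+C}}}}
\newcommand{\HS}{\logic{HyperLTL}\ensuremath{_{\mathsf S}}}
\newcommand{\HC}{\logic{HyperLTL}\ensuremath{_{\mathsf C}}}
\newcommand{\HL}{\logic{HyperLTL}}
\newcommand{\PLTL}{\logic{PLTL}}
\newcommand{\KLTL}{\logic{KLTL}}
\newcommand{\MSO}{\logic{MSO}}
\newcommand{\FOE}{\ensuremath{\mathsf{FO}[<,\mathsf E]}}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\U}{\mathbin{\mathbf U}}
\newcommand{\Si}{\mathbin{\mathbf S}}
\newcommand{\F}{\mathbf F}
\newcommand{\G}{\mathbf G}
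\newcommand{\On}{\mathbf O}
\newcommand{\Hi}{\mathbf H}
\newcommand{\EP}{\exists^{\mathsf P}}
\newcommand{\AllP}{\forall^{\mathsf P}}
\newcommand{\Var}{\mathsf{VAR}}
\newcommand{\AP}{\mathsf{AP}}
\newcommand{\Lang}{\mathcal L}
\newcommand{\KS}{\mathcal K}
\newcommand{\Cl}{\mathcal F}
\newcommand{\fv}{\mathrm{fv}}
\newcommand{\sk}{\mathrm{sk}}
\newcommand{\stp}{\mathsf{step}}
\newcommand{\lp}{\mathsf{loop}}
\newcommand{\first}{\mathit{first}}
\newcommand{\chg}{\mathit{chg}}
\newcommand{\tick}{\mathit{tick}}
\newcommand{\plain}{\mathit{plain}}
\newcommand{\cpy}{\mathit{copy}}
\newcommand{\eq}{\mathit{eq}}
\newcommand{\word}{\mathrm{word}}

\title{The Decidability Frontier of HyperLTL\\ with Stuttering and Contexts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bombardelli, Bozzelli, S\'anchez and Tonetta introduced generalized \HL\ with
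stuttering and contexts (\GH) and proved that model checking is decidable for
its \emph{simple} fragment, in which traces are compared under one stuttering
criterion and in the global context. We extend their theorem to a dichotomy
for the whole logic. Sentences are classified by their \emph{skeleton}, which
records how quantifiers, contexts and stuttering criteria are nested, and we
give a condition on skeletons, called \emph{coherence}, that can be tested in
polynomial space. Model checking of coherent sentences is decidable and
\textsc{Tower}-complete. Every other skeleton admits a fixed sentence whose
model-checking problem is undecidable. The dichotomy holds for arbitrary
stuttering criteria, and also for prenex sentences with any prescribed prefix
of pointed quantifiers. The coherent fragment contains multi-agent \KLTL\
with asynchronous perfect recall, and it is strictly more expressive than the
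Boolean closure of the simple fragment. We also answer a question of the same
authors by embedding \FOE\ in simple \GH.
\end{abstract}

\section{Introduction}

Hyperproperties~\cite{CS10} are requirements on sets of executions, such as
information-flow policies, diagnosability, and statements about what an agent
knows. The logic \HL~\cite{CFKMRS14} specifies them by quantifying over traces
and reading these traces in lockstep. Two extensions relax the lockstep
discipline~\cite{BPS21}. In \HS, a temporal modality carries a set $\Gamma$ of
formulas and skips the positions at which no member of $\Gamma$ changes its
value. In \HC, a context selects the traces that move. The logic
\GH~\cite{BBST24} has both features, together with past modalities and
quantifiers under temporal modalities.

Either feature makes model checking undecidable~\cite{BPS21}, and in fact
equivalent to truth in second-order arithmetic~\cite{RZ26}. Decidability is
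known for simple \HS\ and bounded \HC~\cite{BPS21}, for simple
\HC~\cite{BPS22}, and for the first-order logic \FOE~\cite{FZ17,CFHH19}. The
main theorem of~\cite{BBST24} is decidability for \emph{simple} \GH. This
fragment quantifies over pointed traces, but all its modalities that relate
traces have the same subscript $\Gamma$ and move all traces. It still marks
the known decidability border in the recent overviews~\cite{RZ26,RZ26b}. Its
authors conjecture that it is the largest decidable fragment with certain
closure properties, including unrestricted nesting of modalities, and they ask
whether it subsumes \FOE.

\medskip
\noindent\textbf{Our contribution.}
We determine which ways of combining stuttering criteria, contexts and
quantifiers are decidable. To a formula we attach a graph on its free
variables. An edge records that two traces are compared, and its colour
records the stuttering criterion, taken up to bounded lag. A sentence is
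\emph{coherent} if these graphs pass a test at each quantifier block and each
modality. Our main result (Theorem~\ref{thm:main}) has two halves.
\begin{itemize}
\item Model checking of coherent sentences is decidable. Such sentences may
use any number of stuttering criteria and contexts. The problem is
\textsc{Tower}-complete, as it is for the simple fragment.
\item Every pattern that fails one of the tests is undecidable, whatever its
particular stuttering criteria are, and already for one fixed sentence.
\end{itemize}
Prescribing the quantifier prefix does not move the border
(Theorem~\ref{thm:prefix}). As a consequence we find exactly which modalities
can be added to the simple fragment with unrestricted nesting, which settles a
precise form of the maximality conjecture (Corollary~\ref{cor:max}).

The gain is also semantic. The coherent fragment contains \KLTL\ with any
number of asynchronous agents, whereas some two-agent formula is not
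equivalent to any Boolean combination of simple sentences
(Theorem~\ref{thm:kltl}). Finally, simple \GH\ does subsume \FOE\
(Theorem~\ref{thm:foe}). The longer proofs of these additional results are in
the Appendix.

\medskip
\noindent\textbf{Related work.}
The closest dichotomy we know is due to Barcel\'o, Figueira and
Libkin~\cite[Theorem~6.7]{BFL13}. It concerns existential conjunctions of
constraints on finite words: acyclic patterns are decidable for every rational
relation, and each cyclic pattern is undecidable for some rational relation.
In our setting the relations are dictated by the given stuttering criteria,
cycles of one colour are harmless, and an acyclic pattern can be undecidable
because of the order of its quantifiers. Our decision procedure uses three
existing ideas: contraction of stuttering blocks~\cite{BPS21}, alignment of
pointed traces at constant offsets~\cite{BBST24}, and resynchronization under
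bounded lag~\cite{FS93}. The lower bounds use the classical simulation of
Turing machines by a queue (see~\cite{BZ83}).

\section{Background}

A \emph{trace} is an infinite word $\sigma$ over $2^{\AP}$, where the finite
set $\AP$ of propositions is not fixed in advance. A \emph{pointed trace} is a
pair $(\sigma,i)$ with $i\in\mathbb N$. For a finite Kripke structure $\KS$ and
a set $F$ of its states, $\Lang(\KS)$ is the set of its traces, and
$\Lang(\KS,F)$ is the set of traces of paths visiting $F$ infinitely often.
The sets $\Lang(\KS,F)$ are exactly the $\omega$-regular sets of traces.
\PLTL\ is linear temporal logic with the modalities $\X,\U,\Y,\Si$ and the
derived modalities $\F,\G,\On,\Hi$.

A set of pointed traces is \emph{regular} if it is defined by a formula of
monadic second-order logic (\MSO) with one free position variable. We use the
effective equivalence of \MSO\ and B\"uchi automata~\cite{Buchi62}. By folding
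$\mathbb Z$ onto $\mathbb N$, it implies that the \MSO\ theory of
$(\mathbb Z,<,0)$ is decidable.

\medskip
\noindent\textbf{Clocks.}
A \emph{clock} (a stuttering criterion) is a finite set $\Gamma$ of \PLTL\
formulas. Put
\[
\first:=\neg\Y\top,\qquad
\chg_\Gamma:=\first\vee\bigvee_{\theta\in\Gamma}(\theta\leftrightarrow\neg\Y\theta),
\qquad \tick_\Gamma:=\chg_\Gamma\vee\G\neg\chg_\Gamma .
\]
The \emph{$\Gamma$-ticks} of $\sigma$ are the positions
$0=\ell^\Gamma_0<\ell^\Gamma_1<\cdots$ that satisfy $\tick_\Gamma$. There are
infinitely many, and they form the $(\Gamma,\omega)$-stutter factorization
of~\cite{BBST24}. Every position is an $\emptyset$-tick. The \emph{rank}
$r_\Gamma(\sigma,i)$ is the $k$ with $\ell^\Gamma_k\le i<\ell^\Gamma_{k+1}$.
The \emph{$\Gamma$-successor} of $(\sigma,i)$ points to the least tick greater
than $i$. The \emph{$\Gamma$-predecessor} points to the greatest tick smaller
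than $i$, and is undefined for $i=0$.

\medskip
\noindent\textbf{The logic \GH~\cite{BBST24}.}
It is convenient to write the context on each modality:
\[
\varphi::=\top\mid\psi[x]\mid\neg\varphi\mid\varphi\vee\varphi\mid
\EP V.\,\varphi\mid\X^C_\Gamma\varphi\mid\Y^C_\Gamma\varphi\mid
\varphi\U^C_\Gamma\varphi\mid\varphi\Si^C_\Gamma\varphi .
\]
Here $x$ belongs to a finite set $\Var$ of variables, $V,C\subseteq\Var$,
$\psi$ is a \PLTL\ formula, and $\Gamma$ is a clock. The variables of a
superscript $C$ count as occurring free in the modality. A \emph{sentence} has
no free variables.

Given a set $\Lang$ of traces, a formula is evaluated at an assignment $\Pi$
of pointed traces over $\Lang$ to its free variables. The \emph{local test}
$\psi[x]$ holds if $\Pi(x)\models\psi$. The \emph{pointed quantifier} $\EP V$
chooses a pointed trace over $\Lang$ for each variable of $V$, overriding any
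earlier value. Its dual is $\AllP V$. A forward (backward) $(C,\Gamma)$-move
replaces $\Pi(x)$ by its $\Gamma$-successor ($\Gamma$-predecessor) for all
$x\in C$, and leaves the other variables unchanged. The formula
$\X^C_\Gamma\varphi$ holds if $\varphi$ holds after one forward move. The
formula $\varphi_1\U^C_\Gamma\varphi_2$ holds if, for some $k\ge0$,
$\varphi_2$ holds after $k$ forward moves and $\varphi_1$ holds after $j$
forward moves for all $j<k$. The modalities $\Y$ and $\Si$ use backward moves,
which must be defined.\footnote{As in~\cite{RZ26}, only variables of $C$ can
block a backward move. This is also how singleton contexts are treated in the
proofs of~\cite{BBST24}.}

This is a notational variant of the logic of~\cite{BBST24}. There, the context
in force at a modality is determined by the syntax, and our $C$ is the set of
its variables that are bound at that place. Our $\psi[x]$ is
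$\langle x\rangle\psi[x]$. Pointed quantifiers are abbreviations there, and
conversely the ordinary quantifier $\exists x.\,\varphi$ is
$\EP x.(\first[x]\wedge\varphi)$. A sentence is \emph{simple} if all its
modalities outside local tests have the same clock and each superscript
consists of all variables bound at that place. \emph{Model checking} asks
whether $\Lang(\KS)\models\varphi$, and \emph{fair model checking} asks
whether $\Lang(\KS,F)\models\varphi$.

\section{The Coherent Fragment}\label{sec:fragment}

\subsection{Comparing Clocks}

\begin{definition}
We write $\Gamma\approx\Delta$ if $|r_\Gamma(\pi)-r_\Delta(\pi)|$ is bounded
over all pointed traces $\pi$. The equivalence class $[\Gamma]$ is the
\emph{colour} of $\Gamma$. We write $\Delta\sqsubseteq\Gamma$ if
$r_\Gamma(\pi')-r_\Gamma(\pi)$ is bounded over all $\pi$, where $\pi'$ is the
$\Delta$-successor of $\pi$.
\end{definition}

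Whether $\Delta\sqsubseteq\Gamma$ holds depends on $\Gamma$ only through its
colour. It holds if $\Delta\approx\Gamma$ or $\Delta=\emptyset$. When it
holds, $\Delta$-predecessors also change $r_\Gamma$ by a bounded amount. As an
example, $\{p\}\approx\{\Y p\}$. Distinct sets of atomic propositions have
distinct colours.

Mark the $\Gamma$-ticks and the $\Delta$-ticks on each trace. A \emph{pump} is
a tuple $(u,v,w,z)$ of finite marked words, with $v$ and $z$ nonempty, such
that $uv^mwz^\omega$ is a correctly marked trace for every $m$.

\begin{lemma}\label{lem:pump}
We have $\Gamma\not\approx\Delta$ iff in some pump $v$ has different numbers
of $\Gamma$-ticks and $\Delta$-ticks. We have $\Delta\not\sqsubseteq\Gamma$
iff in some pump $v$ has a $\Gamma$-tick and no $\Delta$-tick. Both relations
are decidable in polynomial space. When they hold, they hold with a computable
bound of at most exponential size.
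\end{lemma}

\begin{proof}
Such pumps clearly refute the bounds. The correctly marked traces are
\PLTL-definable, so they are accepted by a B\"uchi automaton with an
exponential number $N$ of states. Discard the states that lie on no accepting
run. Every remaining cycle yields a pump. If every simple cycle has equally
many ticks of both kinds, then deleting cycles from a finite run shows
$|r_\Gamma-r_\Delta|\le N$. If more than $N$ $\Gamma$-ticks lie strictly
between consecutive $\Delta$-ticks, then two of them are read from the same
state. This gives a cycle, and hence a simple cycle, of the second kind. A
suitable cycle of length at most $N$ can be guessed on the fly.
\end{proof}

\subsection{Skeletons and the Dichotomy}

\begin{definition}
\emph{Skeletons} are given by the grammar
\[
s::=D\mid s\oplus s\mid\exists V.\,s\mid\stp^C_\Gamma\,s\mid\lp^C_\Gamma\,s
\qquad(D,V,C\subseteq\Var).
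\]
The set $\fv(s)$ of free variables is $D$ in the first case. The operation
$\oplus$ takes the union, $\exists V$ removes $V$, and $\stp$ and $\lp$ add
$C$. We call $s$ \emph{closed} if $\fv(s)=\emptyset$. The \emph{class}
$\Cl(s)$ is the least set of formulas that contains $\top$ and all local tests
on $\fv(s)$, is closed under Boolean connectives, and satisfies the following.
\begin{itemize}
\item $\Cl(s_1\oplus s_2)$ contains $\Cl(s_1)$ and $\Cl(s_2)$.
\item $\Cl(\exists V.\,s)$ contains $\EP V.\,\varphi$ for all
$\varphi\in\Cl(s)$.
\item $\Cl(\stp^C_\Gamma s)$ contains $\Cl(s)$ and is closed under
$\X^C_\Gamma$ and $\Y^C_\Gamma$.
\item $\Cl(\lp^C_\Gamma s)$ contains $\Cl(s)$ and is closed under
$\X^C_\Gamma$, $\Y^C_\Gamma$, $\U^C_\Gamma$ and $\Si^C_\Gamma$.
\end{itemize}
\end{definition}

Every formula $\varphi$ lies in the class of its own skeleton $\sk(\varphi)$.
To obtain it, erase negations and replace $\top$ by $\emptyset$, $\psi[x]$ by
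$\{x\}$, $\vee$ by $\oplus$, $\EP$ by $\exists$, $\X$ and $\Y$ by $\stp$, and
$\U$ and $\Si$ by $\lp$ applied to the sum of the operands.

The \emph{graph} $G(s)$ has vertex set $\fv(s)$. Its edges are coloured, and
two vertices may be joined by several edges of different colours.
\begin{itemize}
\item $G(D)$ has no edges, and $G(s_1\oplus s_2)$ is the union of $G(s_1)$ and
$G(s_2)$.
\item $G(\stp^C_\Gamma s)$ has the edges of $G(s)$. The graph
$G(\lp^C_\Gamma s)$ has in addition an edge of colour $[\Gamma]$ between any
two distinct variables of $C$.
\item $G(\exists V.\,s)$ has an edge of colour $c$ between distinct
$x,y\notin V$ if $G(s)$ has a path of colour $c$ from $x$ to $y$ with all its
inner vertices in $V$.
\end{itemize}
Paths and cycles do not repeat vertices, and two parallel edges form a cycle.
A path or cycle is \emph{mixed} if it has edges of different colours. A
\emph{$V$-bridge} is a path with both ends outside $V$ and all inner vertices
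in $V$.

\begin{definition}[Coherence]
A skeleton is \emph{coherent} if all its subterms satisfy the following.
\begin{itemize}
\item[(Q)] For $\exists V.\,s$: the graph $G(s)$ has no mixed cycle and no
mixed $V$-bridge.
\item[(L)] For $\lp^C_\Gamma s$: every edge of $G(s)$ that meets $C$ has both
ends in $C$ and has colour $[\Gamma]$.
\item[(S)] For $\stp^C_\Delta s$: if an edge of $G(s)$ of colour $[\Gamma]$
meets $C$, then $\Delta\sqsubseteq\Gamma$.
\end{itemize}
A formula $\varphi$ is coherent if $\sk(\varphi)$ is. We write $G(\varphi)$
for $G(\sk(\varphi))$.
\end{definition}

By Lemma~\ref{lem:pump}, coherence is decidable in polynomial space. If $s$ is
coherent and $\varphi\in\Cl(s)$, then $\varphi$ is coherent and
$G(\varphi)\subseteq G(s)$. This follows by induction, because the three
conditions pass to subgraphs and the graph of a coherent skeleton
$\lp^C_\Gamma s$ itself satisfies (L) and (S) for $C$ and $\Gamma$.

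\begin{theorem}[Dichotomy]\label{thm:main}\leavevmode
\begin{enumerate}
\item (Fair) model checking of coherent sentences is decidable and
\textsc{Tower}-complete.
\item If a closed skeleton $s$ is not coherent, then there is a sentence
$\varphi\in\Cl(s)$ such that it is undecidable whether a given finite Kripke
structure satisfies $\varphi$.
\end{enumerate}
Hence, for every closed skeleton $s$, model checking against $\Cl(s)$ is
decidable iff $s$ is coherent.
\end{theorem}

The two parts are proved in Sections~\ref{sec:dec} and~\ref{sec:undec}. The
classes $\Cl(s)$ allow Boolean connectives between quantifier blocks. The
border stays the same if we forbid them and prescribe the type of each
quantifier (Appendix~\ref{app:prefix}).

\begin{theorem}\label{thm:prefix}
Let $s$ be a quantifier-free skeleton, let $V_1,\dots,V_k$ partition $\fv(s)$
into nonempty blocks, and let $Q_1,\dots,Q_k$ alternate between $\EP$ and
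$\AllP$, starting with either. Model checking of the sentences
$Q_1V_1\cdots Q_kV_k.\,\varphi$ with $\varphi\in\Cl(s)$ is decidable iff
$\exists V_1\cdots\exists V_k.\,s$ is coherent.
\end{theorem}

The maximality conjecture of~\cite{BBST24} concerns fragments with
unrestricted nesting. We formalize these as follows. A \emph{mode} is a symbol
$\stp^C_\Delta$ or $\lp^C_\Delta$ with $C\ne\emptyset$. The fragment
\emph{generated} by a set of modes consists of the sentences built from local
tests by Boolean connectives, pointed quantifiers and the modalities that
these modes allow, nested in any way. (Each $C$ is restricted to the variables
bound at its place.) The mode $\lp^{\Var}_\Gamma$ alone generates the simple
sentences with clock $\Gamma$.

\begin{corollary}\label{cor:max}
Let $|\Var|\ge2$. A set of modes containing $\lp^{\Var}_\Gamma$ generates a
fragment with decidable model checking iff each of its modes $\lp^C_\Delta$
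has $C=\Var$ and $\Delta\approx\Gamma$, and each of its modes $\stp^C_\Delta$
has $\Delta\sqsubseteq\Gamma$.
\end{corollary}

\begin{proof}
Under these conditions every edge has colour $[\Gamma]$ and joins two bound
variables, so all sentences are coherent. If a mode $\mu$ violates them, the
fragment contains the class of the incoherent skeleton
$\exists\Var.\,\mu\,\lp^{\Var}_\Gamma\,\Var$.
\end{proof}

In this reading, the conjecture is correct up to exactly two additions: other
clocks of the same colour, and $\X_\Delta,\Y_\Delta$ in arbitrary contexts for
$\Delta\sqsubseteq\Gamma$.

\subsection{Examples}

All simple sentences are coherent. So are the sentences of bounded
\HC~\cite{BPS21}, where only $\X$ occurs in non-global contexts. Coherent
sentences are closed under Boolean connectives.

For a set $A$ of propositions, let $x\sim_Ay$ abbreviate
$\G^{\{x,y\}}_A\bigwedge_{p\in A}(p[x]\leftrightarrow p[y])$. On initial
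pointed traces it says that an asynchronous observer of $A$ cannot tell $x$
from $y$. Let $A\ne B$. The sentence
\[
\forall x\,\exists y\,\forall z.\ x\sim_Ay\wedge
\bigl(y\sim_Bz\to(\G\neg\mathit{fault})[z]\bigr)
\]
says that the first observer can never rule out that the second one knows the
run to be free of faults. It is coherent, because the path $x,y,z$ is removed
leaf by leaf. The sentence
$\forall x\,\forall z\,\exists y.\ x\sim_Ay\wedge y\sim_Bz$ has the same graph
below its prefix, but here the path is a mixed $\{y\}$-bridge. By
Theorem~\ref{thm:prefix}, sentences with this pattern form an undecidable
class. If all three variables are in one block, the pattern is coherent again.

\subsection{Expressiveness}

The logic \KLTL~\cite{HV86} extends \logic{LTL} by modalities $\mathbf K_a$.
Each agent $a$ observes a set $O_a$ of propositions. Its \emph{history} at
$(\sigma,i)$ is the word $(\sigma(0)\cap O_a)\cdots(\sigma(i)\cap O_a)$, in
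which adjacent equal letters are merged if $a$ is asynchronous. The formula
$\mathbf K_a\psi$ holds if $\psi$ holds at all pointed traces over $\Lang$
with the same history. A set $\Lang$ satisfies a formula if all its traces do
so at position $0$. Model checking of \KLTL\ is known to be decidable under
both semantics (see~\cite{BMM19}), but the embedding in the simple fragment
stated in~\cite{BBST24} covers the asynchronous semantics for one agent only.

\begin{theorem}\label{thm:kltl}
Every \KLTL\ formula, with any mixture of synchronous and asynchronous agents,
can be translated in polynomial time into an equivalent coherent sentence.
Some formula with two asynchronous agents is not equivalent to any Boolean
combination of simple sentences, even over fair finite Kripke structures.
\end{theorem}

The logic \FOE~\cite{FZ17} is first-order logic over $\Lang\times\mathbb N$,
with a unary predicate for each proposition, the order within each trace, and
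the predicate $\mathsf E$ that relates equal positions of any two traces. The
next result answers the question left open in~\cite{BBST24}.

\begin{theorem}\label{thm:foe}
Every \FOE\ sentence can be translated in polynomial time into an equivalent
simple sentence with clock $\emptyset$.
\end{theorem}

Both theorems are proved in Appendix~\ref{app:expr}. Simple \HC\ translates
into \FOE~\cite{BPS22}, so the coherent fragment subsumes all the decidable
fragments listed in the introduction.

\section{Decidability of Model Checking for Coherent Sentences}\label{sec:dec}

When several clocks occur, the traces cannot be aligned once and for all.
Instead, we represent each subformula as a Boolean combination of relations,
each with an alignment of its own.

A \emph{labelling} is a map $\lambda$ from pointed traces to a finite set
$\Lambda$ such that each $\lambda^{-1}(a)$ is regular. The
\emph{$(\Gamma,\lambda)$-view} of $(\sigma,i)$ consists of the \emph{head}
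$h=\lambda(\sigma,i)$ and the word $w:\mathbb Z\to\Lambda\cup\{\bot\}$ given by
\[
w(k)=\lambda(\sigma,\ell^\Gamma_{r+k})\ \text{ if } r+k\ge0,\qquad
w(k)=\bot\ \text{ otherwise},\qquad\text{where } r=r_\Gamma(\sigma,i).
\]
The views $(h_x,w_x)_{x\in D}$ of an assignment with domain $D$ expand
$(\mathbb Z,<,0)$ by unary predicates $w_x(k)=a$ and truth values $h_x=a$. A
set $R$ of assignments with domain $D$ is a \emph{$\Gamma$-regular relation on
$D$} if, for some labelling, one \MSO\ sentence about these views decides
membership in $R$. A labelling can always be refined to record more regular
information. Also, shifting a word $w_x$ by a constant is \MSO-definable.

\begin{lemma}\label{lem:closure}
The following hold effectively.
\begin{enumerate}
\item[(a)] $\Gamma$-regular relations are closed under Boolean operations and
under adding unconstrained variables.
\item[(b)] A unary relation is $\Gamma$-regular iff it is regular.
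\item[(c)] If $R$ is $\Gamma$-regular on $D$ and $\Lang$ is $\omega$-regular,
then $\EP x.\,R$, evaluated over $\Lang$, is $\Gamma$-regular on
$D\setminus\{x\}$.
\item[(d)] If $\Delta\approx\Gamma$, every $\Delta$-regular relation is
$\Gamma$-regular.
\item[(e)] If $R$ is $\Gamma$-regular on $D$, $x\in D$ and
$\Delta\sqsubseteq\Gamma$, then $\X^{\{x\}}_\Delta R$ and
$\Y^{\{x\}}_\Delta R$ are $\Gamma$-regular.
\item[(f)] If $R_1,R_2$ are $\Gamma$-regular on $D$, so are
$R_1\U^D_\Gamma R_2$ and $R_1\Si^D_\Gamma R_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take the product of the labellings.

(b) A regular set is read off the head, with its characteristic function as
the labelling. Conversely, the view is \MSO-interpretable in two copies of
$(\sigma,i)$. The first copy, reversed and labelled $\bot$, is followed by the
ticks of the second copy. The constant $0$ is the last tick not exceeding $i$.
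So every \MSO\ property of the view is an \MSO\ property of $(\sigma,i)$.

(c) Given $(\sigma,i)$, write $\lambda(\sigma,j)$ at each tick $j$ and a blank
at all other positions, and attach the head to the last tick not exceeding
$i$. For $\sigma\in\Lang$ these words form an $\omega$-regular language. Erase
the blanks. Infinitely many letters remain in each word, and the language
stays $\omega$-regular: contract the blank paths of a B\"uchi automaton,
remembering visits to accepting states. The views over $\Lang$ are exactly the
resulting words, preceded by infinitely many $\bot$ and placed so that the
head is at $0$. So they form an \MSO-definable set. Quantify existentially
over $(h_x,w_x)$ in this set.

(d) The difference $d(j)=r_\Gamma(\sigma,j)-r_\Delta(\sigma,j)$ is bounded, so
a finite automaton computes it from the ticks. Hence the $\Delta$-tick of rank
$r_\Gamma(\sigma,j)=r_\Delta(\sigma,j)+d(j)$ is \MSO-definable from $j$. Given
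a labelling $\lambda$, we can therefore define the labelling
\[
\lambda'(\sigma,j)=\bigl(\lambda(\sigma,j),\ d(j),\
\lambda(\sigma,\ell^\Delta_{r_\Gamma(\sigma,j)})\bigr).
\]
Let $(h,w)$ be the $(\Delta,\lambda)$-view of $(\sigma,i)$ and $(h',w')$ its
$(\Gamma,\lambda')$-view. Then $h'$ gives $h$ and $d(i)$. Moreover, $w(k)$ is
the third component of $w'(k-d(i))$, and one of these letters is $\bot$ iff
the other is. So the first view is definable in the second.

(e) Moving $x$ from $i$ to $i'$ turns its view into
$(\lambda(\sigma,i'),\,w_x(\cdot+d))$, where
$d=r_\Gamma(\sigma,i')-r_\Gamma(\sigma,i)$ is bounded. Refine the labelling so
that the head records whether $i'$ exists and, if so, $d$ and
$\lambda(\sigma,i')$.

(f) Use a common labelling that records $\tick_\Gamma$. After $k\ge1$ forward
moves, $x$ has the view $(w_x(k),\,w_x(\cdot+k))$. For backward moves, put
$w'_x=w_x$ if $x$ points to a tick and $w'_x=w_x(\cdot+1)$ otherwise. Then
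$k\ge1$ backward moves are defined iff $w'_x(-k)\ne\bot$ for all $x\in D$, and
they give the views $(w'_x(-k),\,w'_x(\cdot-k))$. In both directions, $R_1$
and $R_2$ are thus evaluated by replacing the constant $0$ with one position
variable common to all $x$. Until and since are expressed by quantifying over
this variable, with a separate clause for zero moves.
\end{proof}

Call a vertex $x$ of a graph $G$ \emph{monochrome} if all its edges have the
same colour. In that case $G/x$ is obtained by deleting $x$ and joining its
neighbours pairwise by edges of this colour. Quantified variables that are not
vertices are treated as isolated vertices.

\begin{lemma}\label{lem:elim}
Let $G$ satisfy (Q) for $V\neq\emptyset$. Then some $x\in V$ is monochrome.
For every such $x$, the graph $G/x$ satisfies (Q) for $V\setminus\{x\}$.
Eliminating all of $V$ from $G(s)$ in this way gives $G(\exists V.\,s)$.
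\end{lemma}

\begin{proof}
Suppose that no vertex of $V$ is monochrome. Take a longest path that meets
$V$, has all its inner vertices in $V$, and changes colour at each of them. An
end in $V$ would have an edge whose colour differs from that of the adjacent
path edge, if there is one. This edge would extend the path or close a mixed
cycle. So both ends are outside $V$, and the path is a mixed $V$-bridge, a
contradiction.

Now let $x\in V$ be monochrome of colour $c$, and let $Z$ be a mixed cycle or
bridge of $G/x$. It contains a new edge, and also an edge $e$ of a colour
other than $c$. Let $P$ be the maximal subpath of $Z$ that contains $e$ and no
new edge. If both ends of $P$ meet new edges of $Z$, they are distinct
neighbours of $x$, and $P$ together with $x$ is a mixed cycle of $G$.
Otherwise $Z$ is a bridge that begins or ends with $P$. Replace the part of
$Z$ from its first to its last new edge by two edges through $x$. This gives a
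mixed $V$-bridge of $G$. Both cases contradict (Q).

Finally, passing to $G/x$ neither creates nor destroys a connection of one
colour through $V$ between vertices outside $V$. This proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $\Lang=\Lang(\KS,F)$. A \emph{piece} for a graph $G$ is a $\Gamma$-regular
relation, for some $\Gamma$, on a set of vertices that are pairwise joined by
edges of colour $[\Gamma]$. By Lemma~\ref{lem:closure}(b), the clock of a
unary piece can be chosen freely. For each coherent formula $\varphi$ we
compute, by induction, a Boolean combination of pieces for $G(\varphi)$ that
is equivalent to $\varphi$ over $\Lang$. Local tests are unary pieces, and
Boolean connectives are immediate.

\emph{Next and yesterday.} The modality $\X^C_\Delta$ commutes with Boolean
connectives. So does $\Y^C_\Delta$, once we conjoin the unary pieces
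$\neg\first[x]$ for $x\in C$. Pieces disjoint from $C$ are unaffected. By (S),
we can apply (e) to every other piece, once for each of its variables in $C$.

\emph{Until and since.} Consider $\varphi_1\U^C_\Gamma\varphi_2$ or
$\varphi_1\Si^C_\Gamma\varphi_2$. By (L), (b) and (d), each piece of the
operands is either disjoint from $C$ or $\Gamma$-regular on a subset of $C$.
Pieces of the first kind keep their truth values during the moves. Distinguish
cases according to these values. In each case both operands are
$\Gamma$-regular on $C$, and (f) gives a piece on $C$.

\emph{Quantifiers.} By (Q), we can eliminate the variables of the block one at
a time as in Lemma~\ref{lem:elim}. Let $x$ be monochrome in the current graph
$G$, say of colour $[\Gamma]$. Pass to disjunctive normal form. In each
disjunct, the literals that mention $x$ combine, by (a), (b) and (d), into one
$\Gamma$-regular relation on $x$ and its neighbours. By (c), quantifying $x$
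gives a piece for $G/x$.

For a sentence, the result is a Boolean combination of \MSO\ sentences about
$(\mathbb Z,<,0)$, which can be evaluated.

For the complexity, represent labellings and relations by \MSO\ formulas. The
construction has polynomially many rounds, each applying one item of
Lemma~\ref{lem:closure} to the current pieces. If the current formulas have
quantifier alternation depth at most $d\ge1$, a round produces formulas of
alternation depth $O(d+|\varphi|)$. Its running time is a tower of
exponentials of height $O(d+|\varphi|)$ in the size of its input. So $d$ stays
exponential in a polynomial of $|\varphi|$, and the total time is a tower of
elementary height. This is membership in \textsc{Tower}~\cite{Schmitz16}.
Hardness holds already for \HL~\cite{Rabe16,MZ20}.
\end{proof}

\section{Undecidability for All Other Skeletons}\label{sec:undec}

We show that every failure of coherence lets a formula align a word with a
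delayed copy of itself. This implements a queue.

\subsection{Queues and Their Timing}

An \emph{event word} is a finite word over the writes $!0,!1$ and the reads
$?0,?1$. It is \emph{balanced} if the sequence of bits written equals the
sequence of bits read. A balanced word is \emph{causal} if, for each $k$, the
$k$th write precedes the $k$th read.

\begin{lemma}\label{lem:queue}
From a deterministic Turing machine $M$ one can compute a deterministic finite
automaton $\mathcal A_M$ with the following properties. If $\mathcal A_M$
accepts a balanced word, then $M$ halts on empty input. If $M$ halts on empty
input, then $\mathcal A_M$ accepts a balanced causal word.
\end{lemma}

\begin{proof}
Encode symbols by bit strings of equal length. The automaton first writes
$c_0\$$, where $c_0$ is the initial configuration. Then it performs any number
of rounds, each reading some $c\$$ while writing $c'\$$, where $c'$ is the
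successor of the configuration $c$. Finite memory suffices for this. Finally
it reads $c\$$ for some halting $c$. In a balanced word, the $k$th
configuration read is the $k$th one written, so the word describes a halting
computation. Conversely, in the word of the halting computation each
configuration is written completely before its reading begins. It remains to
determinize.
\end{proof}

The next lemma uses the argument that represents proper interval graphs by
unit intervals (cf.~\cite{Roberts69}).

\begin{lemma}\label{lem:timing}
Let $E$ be a balanced causal word with $n$ writes. Let $f<g$ be strictly
increasing affine functions on $[\tau_0,\infty)$, where $\tau_0>0$. Let
$F_m,G_m:\mathbb N\to\mathbb N$ satisfy
$F_m(\lfloor m\tau\rfloor)/m\to f(\tau)$ and
$G_m(\lfloor m\tau\rfloor)/m\to g(\tau)$ for all $\tau>\tau_0$. Then for every
large $m$ there are $2\le j_1<\dots<j_n$ such that placing the $k$th write at
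$F_m(j_k)$ and the $k$th read at $G_m(j_k)$ orders the events strictly as in
$E$.
\end{lemma}

\begin{proof}
We choose reals $\tau_0<\tau_1<\dots<\tau_n$ such that the times $f(\tau_k)$
and $g(\tau_k)$ have the required order. Suppose that the events of index less
than $k$ are placed. The $k$th write must go into a nonempty open interval to
the right of $f(\tau_{k-1})$. Choose $\tau_k$ accordingly. In $E$, the $k$th
read follows all events placed so far, by causality. Its time $g(\tau_k)$ does
exceed all their times. Finally put $j_k=\lfloor m\tau_k\rfloor$. The finitely
many strict inequalities persist for large $m$.
\end{proof}

Fix a closed skeleton $s$. To the propositions occurring in its clocks, add
fresh ones that encode two \emph{tracks}, each with a letter from
$\{0,1,\square\}$ at every position, and a fresh proposition $\mathit{acc}$.
These do not influence the ticks. A bit on track~1 stands for a write and a
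bit on track~2 for a read. (At a position with both, the write comes first.)
Let $\KS_M$ be a finite Kripke structure that generates all traces in which
$\mathit{acc}$ holds exactly when $\mathcal A_M$ accepts the events so far.
All formulas in this section are evaluated over $\Lang(\KS_M)$.

Let $\word(\pi,t,\Gamma)$ be the infinite sequence of letters on track $t$ at
the $\Gamma$-ticks strictly after the pointer of $\pi$. Let $\square_t$ say
that track $t$ is blank, and define
\[
\rho_{\Gamma_1,\Gamma_2}:=\Hi(\square_1\wedge\square_2)\wedge
\F\G(\square_1\wedge\square_2\wedge\mathit{acc})\wedge
\bigwedge_{t=1,2}\G(\neg\square_t\to\tick_{\Gamma_t}).
\]

\begin{lemma}\label{lem:halt}\leavevmode
\begin{enumerate}
\item If $\pi\models\rho_{\Gamma_1,\Gamma_2}$, and $\word(\pi,1,\Gamma_1)$ and
$\word(\pi,2,\Gamma_2)$ agree after deleting blanks, then $M$ halts.
\item Any two clocks of $s$ of different colours can be named
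$\Gamma_1,\Gamma_2$, independently of $M$, so that if $M$ halts, then some
$\pi\models\rho_{\Gamma_1,\Gamma_2}$ has
$\word(\pi,1,\Gamma_1)=\word(\pi,2,\Gamma_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the event word of $\pi$ is balanced and accepted by $\mathcal A_M$.

For (2), take a pump $(u,v,w,z)$ from Lemma~\ref{lem:pump}. Let $\Gamma_t$
have $a_t$ ticks in $v$ and $b_t$ ticks in $z$. Then $a_1\ne a_2$ and
$b_1,b_2\ge1$. On $uv^mwz^\omega$, for $\tau>\max(a_1,a_2)$, we have
\[
\ell^{\Gamma_t}_{\lfloor m\tau\rfloor}=m\,f_t(\tau)+O(1),\qquad
\text{where } f_t(\tau)=|v|+(\tau-a_t)\,|z|/b_t .
\]
The two affine functions are distinct, since they take the value $|v|$ at
different points. So one of them is smaller on some half-line
$[\tau_0,\infty)$. Name the clocks so that it is $f_1$. Apply
Lemma~\ref{lem:timing} to an accepted balanced causal word, with
$F_m(j)=\ell^{\Gamma_1}_j$ and $G_m(j)=\ell^{\Gamma_2}_j$. Write the $k$th bit
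on track $t$ at position $\ell^{\Gamma_t}_{j_k}$, leave everything else blank,
and put the pointer at~$0$.
\end{proof}

\subsection{Copying Along Edges}

Let $\plain$ be the conjunction of $\G\,\tick_\Gamma$ over all clocks $\Gamma$
of $s$. For a plain pointed trace $\pi$, $\word(\pi,t,\Gamma)$ is just track
$t$ after the pointer, whatever $\Gamma$ is. On a constant trace, the value of
every \PLTL\ formula is eventually constant, by induction on the formula.
Thus, if the propositions of the clocks are false everywhere, all late
positions are plain. In particular, there are plain pointed traces with
arbitrary tracks after the pointer.

\begin{lemma}\label{lem:link}
Let $s'$ be a subterm of $s$, and let $e$ be an edge of $G(s')$ between $x$
and $y$. There are clocks $\Gamma_x,\Gamma_y$ of $s$, both of the colour of
$e$, such that for all tracks $t,t'$ some formula
$\eq_e(x,t;y,t')\in\Cl(s')$, independent of $M$, expresses
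\[
\word(\Pi(x),t,\Gamma_x)=\word(\Pi(y),t',\Gamma_y).
\]
\end{lemma}

\begin{proof}
We use induction on $s'$. For an edge created by $\lp^C_\Gamma$, apply
$\X^C_\Gamma\G^C_\Gamma$ to the Boolean comparison of the two letters. An edge
inherited through $\oplus$, $\stp$ or $\lp$ keeps its formula. An edge of
$G(\exists V.\,s'')$ comes from a path in $G(s'')$. Conjoin the formulas of
its edges, using track~1 at the inner vertices, require the inner vertices to
be plain, and apply $\EP V$.
\end{proof}

We call $\Gamma_x$ the \emph{clock of $e$ at $x$}. For a path $P$ starting at
$x$, let $\cpy(P,t)$ be the conjunction of the formulas $\eq$ along $P$, with
track $t$ at $x$ and track~1 elsewhere, and of the tests $\plain$ on all
vertices other than $x$. It says that these vertices are plain and carry
$\word(\Pi(x),t,\Gamma)$ on track~1, where $\Gamma$ is the clock of the first
edge at $x$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
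It suffices to find a subterm $s'$ of $s$ and a formula $\varphi\in\Cl(s')$,
independent of $M$, that is satisfied by some assignment iff $M$ halts.
Indeed, prefixing $\varphi$ with the blocks $\EP V$ met on the way from $s'$
to the root then gives the required sentence. Since $s$ is not coherent, one
of four cases applies.

\smallskip
\noindent\textbf{Case A: some $G(s')$ has a mixed cycle.}
This includes a failure of (L) by an edge inside $C$ of the wrong colour,
because the loop adds a parallel edge. Let $x$ be a vertex at which the colour
changes. Let $\Gamma_1,\Gamma_2$ be the clocks at $x$ of its two cycle edges
$e_1,e_2$, numbered as in Lemma~\ref{lem:halt}(2). Choose another vertex $y$
of the cycle, and let $P_t$ be the path from $x$ to $y$ along the cycle that
starts with $e_t$. Put
\begin{equation}\label{eq:A}
\varphi_A:=\rho_{\Gamma_1,\Gamma_2}[x]\wedge\cpy(P_1,1)\wedge\cpy(P_2,2).
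\end{equation}
This formula is satisfiable iff some $\pi\models\rho_{\Gamma_1,\Gamma_2}$ has
$\word(\pi,1,\Gamma_1)=\word(\pi,2,\Gamma_2)$. By Lemma~\ref{lem:halt}, this
holds iff $M$ halts.

\smallskip
\noindent\textbf{Case B: $s'=\exists V.\,s''$, and $G(s'')$ has a mixed
$V$-bridge $P$.}
Choose $x,e_1,e_2$ on $P$ as before, and let $P_t$ be the part of $P$ that
leads from $x$ through $e_t$ to an end $y_t$. Orient $P$ from $y_1$ to $y_2$.
With $\varphi_A$ as in~\eqref{eq:A}, put
\[
\varphi_B:=\plain[y_1]\wedge\bigl(\EP V.\,\cpy(P,1)\bigr)\wedge
\bigl(\EP V.\,\varphi_A\bigr).
\]
The first two conjuncts say that $y_1$ and $y_2$ are plain and carry the same
word on track~1. So $\varphi_B$ is satisfiable under the same condition as in
Case~A.

\smallskip
\noindent\textbf{Case C: $s'=\lp^C_\Delta s''$, and an edge $e$ of $G(s'')$
leads from $x\in C$ to $y\notin C$.}
Put
\[
\varphi_C:=(\rho_{\emptyset,\emptyset}\wedge\plain)[x]\wedge\cpy(e,1)\wedge
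\bigl((\X\square_2)[x]\U^C_\Delta\cpy(e,2)\bigr).
\]
Each move advances $x$ by one position and leaves $y$ fixed. So $\varphi_C$ is
satisfiable iff some plain $\pi\models\rho_{\emptyset,\emptyset}$ has
$\word(\pi,2,\emptyset)=\square^m\,\word(\pi,1,\emptyset)$ for some $m$. This
implies that $M$ halts. The converse is Lemma~\ref{lem:timing} with $F_m(j)=j$
and $G_m(j)=j+m$.

\smallskip
\noindent\textbf{Case D: $s'=\stp^C_\Delta s''$, and an edge $e$ of $G(s'')$
from $x\in C$ to $y$ has a clock $\Gamma$ at $x$ with
$\Delta\not\sqsubseteq\Gamma$.}
Put
\[
\varphi_D:=\bigl(\rho_{\Gamma,\Gamma}\wedge
\X(\square_2\U(\square_2\wedge\tick_\Delta))\bigr)[x]\wedge(\X\square_1)[y]
\wedge\cpy(e,1)\wedge\X^C_\Delta\cpy(e,2).
\]
Let $g$ be the increase of $r_\Gamma$ when $x$ moves to its
$\Delta$-successor. Let $\varepsilon=1$ if $y\in C$, and $\varepsilon=0$
otherwise. The move skips $g$ letters of $\word(\Pi(x),2,\Gamma)$ and
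$\varepsilon$ letters of track~1 of $y$, and the local tests make all of them
blank. So $\varphi_D$ implies that $M$ halts, by Lemma~\ref{lem:halt}(1).

Conversely, let $M$ halt. Take a pump in which $v$ has a $\Gamma$-tick and no
$\Delta$-tick, and put the pointer at the start of the repetitions of $v$.
Then $m:=g-\varepsilon$ can be made arbitrarily large. Number the
$\Gamma$-ticks after the pointer $1,2,\dots$, and place the events on them by
Lemma~\ref{lem:timing}, with $F_m(j)=j$ and $G_m(j)=j+m$. Since $j_1\ge2$, the
first letter on track~1 and the first $g$ letters on track~2 are blank. With a
plain $y$ that carries $\word(\Pi(x),1,\Gamma)$, the formula $\varphi_D$
holds.
\end{proof}

\section{Conclusion}

Coherence decides, for every way of nesting pointed quantifiers, contexts and
stuttering criteria, whether model checking is decidable. The decidable side
strictly extends simple \GH\ and has the same overall complexity. The
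classification concerns classes of sentences, so an individual incoherent
sentence may still be easy to check. We have not determined the exact level of
the exponential hierarchy for each coherent skeleton, nor the degree of
undecidability for each incoherent one.

\appendix

\section{Proofs of the Expressiveness Results}\label{app:expr}

\subsection{Proof of Theorem~\ref{thm:kltl}}

\noindent\textbf{The translation.}
We adapt the translation of~\cite{BBST24}. The formula $T(\psi,x)$ has $x$ as
its only free variable. It maps $p$ to $p[x]$, commutes with Boolean
connectives, and gives temporal modalities the context $\{x\}$ and the clock
$\emptyset$. Consider an agent $a$ that observes $O$, and let $y\ne x$. Put
$\mathit{same}:=\bigwedge_{p\in O}(p[x]\leftrightarrow p[y])$ and
\[
\mathit{hist}_\Gamma:=\mathit{same}\Si^{\{x,y\}}_\Gamma
(\mathit{same}\wedge\first[x]\wedge\first[y]).
\]
If $a$ is synchronous, let
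$T(\mathbf K_a\psi,x):=\AllP y.(\mathit{hist}_\emptyset\to T(\psi,y))$. If $a$
is asynchronous, let
\begin{align*}
T(\mathbf K_a\psi,x)&:=\neg\chg_O[x]\Si^{\{x\}}_\emptyset
\Bigl(\chg_O[x]\wedge\AllP y.\bigl((\chg_O[y]\wedge\mathit{hist}_O)\to
\chi\bigr)\Bigr),\\
\chi&:=\neg\bigl((\X\neg\chg_O)[y]\U^{\{y\}}_\emptyset\neg T(\psi,y)\bigr).
\end{align*}
This moves $x$ to the beginning of its current block of equal observations.
When $x$ and $y$ are both at the beginning of a block, their earlier $O$-ticks
are exactly the beginnings of earlier blocks. So $\mathit{hist}_O$ holds iff
their histories agree. The formula $\chi$ says that $\psi$ holds throughout
the block of $y$. By induction, $\forall x.\,T(\psi,x)$ is equivalent to
$\psi$. The graph below each quantifier has at most one edge, and the operands
of all modalities have no edges. So the sentence is coherent.

\medskip
\noindent\textbf{The separation.}
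Let the asynchronous agents $1$ and $2$ observe $\{a\}$ and $\{b\}$,
respectively, and let
\[
\kappa:=\G\bigl(f\to\neg\mathbf K_1\neg(g\wedge\neg\mathbf K_2\neg h)\bigr).
\]
Suppose that $\kappa$ is equivalent to a Boolean combination $\Psi$ of simple
sentences. Put $q=2|\Psi|$ and fix an integer $c>2^{q+1}$. With the two-letter
words $A=\{a\}\emptyset$ and $B=\{b\}\emptyset$, define
\[
\sigma^f_n=\emptyset A^n\{f\}^\omega,\qquad
\sigma^g_n=\emptyset(AB^c)^n\{g\}^\omega,\qquad
\sigma^h_n=\emptyset B^n\{h\}^\omega .
\]
For $m,m'\ge1$, the set
$\Lang_{m,m'}=\{\sigma^f_m,\sigma^h_{m'}\}\cup\{\sigma^g_n:n\ge1\}$ is
$\omega$-regular. Agent~1 confuses the tail of $\sigma^f_m$ with the tail of
$\sigma^g_n$ iff $n=m$. Agent~2 confuses the latter with the tail of
$\sigma^h_{m'}$ iff $m'=cn$. So $\Lang_{m,m'}\models\kappa$ iff $m'=cm$.

We translate $\Psi$ into arithmetic. Consider one of its simple sentences,
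with clock $\Gamma$. Let $\lambda$ record the truth values of $\tick_\Gamma$
and of the \PLTL\ formulas in its local tests. The \emph{summary} of a trace
is the infinite word whose $k$th letter consists of the label at
$\ell^\Gamma_k$ and the set of labels in $[\ell^\Gamma_k,\ell^\Gamma_{k+1})$.
A pointed trace matters only through its summary, its rank and its head.

For a fixed quantifier rank, first-order logic does not distinguish
sufficiently high powers of a word. Hence, in each of the three families, all
copies of the period except boundedly many at both ends receive the same
labels. The labels outside these copies do not depend on $n$ when $n$ is
large, and they are eventually constant. So there is $n_0$ such that, in each
family, the summaries for $n\ge n_0$ have the form $uv^{n-n_0}wz^\omega$,
where $z$ is a letter and $|v|$ is the number of ticks in one such copy of the
period. In particular $|v|\le2$ for $\sigma^f$ and $\sigma^h$. We assume
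$m,m'\ge n_0$, and treat each $\sigma^g_n$ with $n<n_0$ as a further family in
which $v$ is empty.

Represent an assignment by one integer $t$ and, for each variable, by its
family, its head, and two integers $o,o'$. Its rank is $t-o$, and
$o'-o=|v|(n-n_0)$. Families and heads are handled by finite case distinctions.
The letter of the summary at rank $t-o$ is determined by comparing $t-o$ and
$t-o'$ with constants and by a congruence on $t-o$. A pointed quantifier on
one variable becomes two integer quantifiers. According to the family, it
requires $o'-o$ to equal $|v|(m-n_0)$, to equal $|v|(m'-n_0)$, or to be a
nonnegative multiple of $|v|$. A modality moves all variables, so it becomes
at most two nested quantifiers over new values of $t$. For backward moves, we
also subtract $1$ from $o$ and $o'$ for the variables whose head is not a
tick.

Thus $\Lang_{m,m'}\models\Psi$ is expressed by a formula over $\mathbb Z$ of
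quantifier depth at most $q$. Its atoms are linear congruences and
inequalities
\[
i-j\le\alpha m+\beta m'+\gamma\qquad\text{with }|\alpha|,|\beta|\le2,
\]
where each of $i,j$ is a quantified variable or $0$. The constants $\gamma$
and the moduli may depend on $c$. Cooper's method~\cite{Cooper72} eliminates
an innermost quantifier $\exists i$ by trying for $i$ the lower bounds
occurring in the formula, increased by constants, and arbitrarily small values
in each residue class. This preserves the form of the atoms and at most
doubles the bound on $|\alpha|$ and $|\beta|$. We end with a Boolean
combination of congruences and of inequalities
$0\le\alpha m+\beta m'+\gamma$ with $|\alpha|,|\beta|\le2^{q+1}<c$.

Let $m$ be a large multiple of all the moduli. Then $(m,cm)$ and $(m,2cm)$
satisfy the same atoms, since for $\beta\ne0$ the right-hand side has the sign
of $\beta$ at both points. But $\kappa$ holds in $\Lang_{m,cm}$ and fails in
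$\Lang_{m,2cm}$, a contradiction.\qed

\subsection{Proof of Theorem~\ref{thm:foe}}

As in~\cite{CFHH19}, split each first-order variable into a trace variable $x$
and a time variable $t$. The atoms $p(x,t)$ and $t\le t'$ then suffice,
because equality of traces is expressed by
$\forall t\bigwedge_{p\in\AP}(p(x,t)\leftrightarrow p(x',t))$. Assume that no
variable of this two-sorted sentence is quantified twice.

In the translation, all modalities have clock $\emptyset$ and move all bound
variables. We use a fresh variable $r$, and each time variable becomes a trace
variable, called a \emph{marker}. The invariant is that $r$ and all original
trace variables point to a common position $N$, while a marker for the time
$k$ points to position $N-k\ge0$ of an arbitrary trace.

A marker blocks backward moves when it reaches position $0$. We remove this
obstacle by quantifying it again. For a set $T$ of markers, let $Z_T\,\varphi$
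be $\EP V.\,\varphi$, where $V$ consists of the markers in scope that are not
in $T$. These can then be placed so far out that they block nothing. The
translation commutes with Boolean connectives, and
\begin{align*}
p(x,t)^*&:=Z_{\{t\}}\,\On(\first[t]\wedge p[x]),\\
(t\le t')^*&:=Z_{\{t,t'\}}\,\On\,\first[t'],\\
(\exists x.\,\alpha)^*&:=\EP x.\bigl(\alpha^*\wedge
Z_\emptyset\,\On(\first[r]\wedge\first[x])\bigr),\\
(\exists t.\,\alpha)^*&:=\F\,\EP t.\bigl(\alpha^*\wedge
Z_{\{t\}}\,\On\,\first[t]\bigr).
\end{align*}
In the first line, a marker for time $k$ reaches position $0$ exactly when $x$
reaches position $k$. The second formula holds iff $t'$ can reach position $0$
without being blocked by $t$, that is, iff the time of $t$ is at most that of
$t'$. In the third line, the guard forces $x$ to point to $N$. In the fourth
line, $\F$ increases $N$ arbitrarily and preserves the times of the existing
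markers, and the guard lets $t$ denote any time in $[0,N]$.

By induction, $\alpha^*$ is equivalent to $\alpha$ under the invariant. So
$\EP r.\,\alpha^*$ is equivalent to the sentence $\alpha$ on nonempty sets of
traces. If $\alpha$ holds on the empty set, add the disjunct
$\neg\EP r.\top$.\qed

\section{Proof of Theorem~\ref{thm:prefix}}\label{app:prefix}

Decidability follows from Theorem~\ref{thm:main}. Assume that
$\exists V_1\cdots\exists V_k.\,s$ is not coherent. If $s$ is not coherent,
then Case~A, C or~D of Section~\ref{sec:undec} occurs inside $s$. Otherwise
$G(s)$ violates (Q) for some set $V_j\cup\dots\cup V_k$. Indeed, if it
satisfied (Q) for all these sets, Lemma~\ref{lem:elim} would preserve this
while we eliminate $V_k$, then $V_{k-1}$, and so on, and the skeleton would be
coherent. So $G(s)$ has a mixed cycle (Case~A), or a mixed path $P$ whose
inner vertices lie in later blocks than both ends (Case~B).

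We reuse the notation of these cases. In Cases~C and~D, let $P_1=e_1=e$, and
let $\Gamma_1$ be the clock of $e$ at $x$. The plan is to let the first
quantified variable determine all the others, so that the type of their
quantifiers does not matter.

\medskip
\noindent\textbf{Codes.}
In the satisfying assignments constructed in Section~\ref{sec:undec},
consecutive $\Gamma_t$-ticks of the trace of $x$ are at distance at most $N$,
for some $t$ and $N$ independent of $M$. In Cases~A and~B, choose $t$ such
that $\Gamma_t$ ticks in the word $v$ of the pump. In Cases~C and~D, take
$t=1$. The argument below is symmetric, so let $t=1$. In Case~A, choose $y$ so
that $P_2=e_2$.

Add a track~0 over a sufficiently large finite alphabet, and an unconstrained
proposition $\mathit{sel}$. A \emph{carrier} is a pointed trace $\pi$ with
three properties.
\begin{itemize}
\item It satisfies the local test that the case imposes on $x$.
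\item Its consecutive $\Gamma_1$-ticks are at distance at most $N$.
\item At each $\Gamma_1$-tick $j$ after the pointer, track~0 lists the letters
of tracks~1 and~2 and the ticks of all clocks of $s$ on $(j',j]$. Here $j'$ is
the later of the pointer and the preceding $\Gamma_1$-tick.
\end{itemize}
Its \emph{code} is $W=\word(\pi,0,\Gamma_1)$. The code determines tracks~1
and~2 and all ticks after the pointer, and in particular the word
$W_1=\word(\pi,1,\Gamma_1)$. If $W$ is the code of some carrier, a
\emph{replica with code $W$} is a plain pointed trace whose tracks~0 and~1
after the pointer are $W$ and $W_1$.

The set of codes is $\omega$-regular, by the erasing argument of
Lemma~\ref{lem:closure}(c). So carriers and replicas form regular sets of
pointed traces. Mark them by two new propositions. The marked traces are the
fair traces of a finite Kripke structure computable from $M$. Label its fair
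states by a further proposition $\mathit{fair}$, and from now on regard traces
violating $\G\F\,\mathit{fair}$ as neither carriers nor replicas. Over all
traces of this structure, being a carrier and being a replica are then local
tests independent of $M$. As $s$ has no quantifiers, every edge comes directly
from a loop, and the formulas $\eq$ are available for track~0 too. They test
equality of codes between adjacent replicas, and between a carrier $x$ and a
replica at the other end of $e_1$.

Let $\xi$ be $\varphi_A$ in Cases~A and~B, and $\varphi_C$ or $\varphi_D$ in
the other cases. Suppose that $x$ is a carrier and the other variables of the
case are replicas, all with code $W$. Then the truth of $\xi$ depends only on
$W$. Call $W$ \emph{good} if $\xi$ holds. By Section~\ref{sec:undec}, a good
code exists iff $M$ halts.

\medskip
\noindent\textbf{Guards.}
Order each block arbitrarily, and view the prefix as a game in which the
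existential and the universal player choose the values of their own variables.
The \emph{guard} of a variable says that it has its intended role (carrier or
replica) and the same code as a designated neighbour. For guards
$\gamma_1,\dots,\gamma_n$, let
\[
[\gamma_1,\dots,\gamma_n;\chi]:=
\gamma_1\circ_1(\gamma_2\circ_2(\cdots(\gamma_n\circ_n\chi)\cdots)),
\]
where $\circ_j$ is $\wedge$ if the variable of $\gamma_j$ is existential, and
$\to$ otherwise. The owner of the first violated guard loses, and $\chi$
decides if no guard is violated. We always list guards so that each designated
neighbour is either guarded earlier or already known to have code $W$. Then a
player who gives all of their guarded variables the intended role and code $W$
never owns the first violated guard.

\medskip
\noindent\textbf{Cases A, C and D.}
Let $y_0$ be the first quantified variable of $P_1$. We may assume that it is
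existential, since otherwise we treat the dual prefix and negate. Let
$\gamma_0$ say that $y_0$ has its intended role. List the guards of the other
vertices of $P_1$ by increasing distance from $y_0$, each referring to its
neighbour towards $y_0$. Take the matrix
$\gamma_0\wedge[\gamma_1,\dots,\gamma_n;\xi]$. The choice of $y_0$ fixes a
code $W$. By copying $W$, the existential player wins if $W$ is good, and the
universal player wins otherwise. So the sentence holds iff $M$ halts.

\medskip
\noindent\textbf{Case B.}
Let $y,y'$ be the ends of $P$, with $y$ quantified first. Again we may assume
that $y$ is existential. Let $z$ be the first variable of the block that
follows the block of $y'$. It belongs to the opponent of the owner of $y'$,
and no inner vertex of $P$ is quantified before it. Let $\gamma_0$ say that
$y$ is a replica, and take the matrix
\[
\gamma_0\wedge\bigl((\mathit{sel}[z]\wedge\alpha)\vee
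(\neg\mathit{sel}[z]\wedge\beta)\bigr).
\]
The formula $\alpha$ lists the guards along $P$ from the neighbour of $y$ up
to $y'$, with every vertex in the role of a replica. It ends with the truth
constant that makes the owner of $y'$ win. The formula $\beta$ guards only the
inner vertices: along $P_1$ from its outer end up to the carrier $x$, and
along $P_2$ from its outer end up to the neighbour of $x$. It ends with $\xi$.

Let $W$ be the code of $y$. If $y'$ is not a replica with code $W$, then the
owner of $z$ selects $\alpha$, copies $W$, and wins. If $y'$ is such a
replica, then its owner wins $\alpha$ by copying $W$, and $\beta$ is won by
the existential player iff $W$ is good. Whoever owns $y'$, the sentence
therefore holds iff a good code exists, that is, iff $M$ halts.

In all cases the matrix belongs to $\Cl(s)$ and is independent of $M$.\qed

\end{document}
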